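\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks=true,allcolors=blue!55!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ruleenv}{Reduction Rule}
\newcommand{\PDFVS}{\textnormal{\textsc{Planar Directed Feedback Vertex Set}}}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\newcommand{\reach}{\leadsto}
\setlist{itemsep=2pt,topsep=4pt}

\title{A Simple Polynomial Kernel for\\ Planar Directed Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Planar Directed Feedback Vertex Set} asks for at most $k$ vertices
that meet all directed cycles of a planar digraph. Sheng and Xiao recently
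found a kernel for this problem whose size and output parameter are
$O(k^{66}\log^2 k)$. We give a short, self-contained proof of a stronger
statement: there is a deterministic kernel with $O(k^{30})$ vertices and
arcs that does not increase $k$. This also answers a question of Lokshtanov,
Saurabh, and Xue. The proof has three stages. First, we bound the number of
directed faces, following Sheng and Xiao. Second, we show by splitting off
arcs that a solution can be assembled from shortest paths between a few
vertices of the dual. This yields $O(k^7)$ candidate vertices. Finally, we
redraw the connections among the candidates as curves, any two of which
cross at most once. This drawing is the kernel.
\end{abstract}

\section{Introduction}

A \emph{feedback vertex set} of a digraph is a vertex set that meets every
directed cycle. We study the following problem.

\medskip
\noindent\fbox{\begin{minipage}{0.97\linewidth}
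\PDFVS{} (PDFVS)\par\smallskip
\textbf{Input.} A planar digraph $D$ and an integer $k\geq0$.\par\smallskip
\textbf{Parameter.} $k$.\par\smallskip
\textbf{Question.} Has $D$ a feedback vertex set of size at most $k$?
\end{minipage}}
\medskip

A \emph{kernel} is a polynomial-time algorithm that turns $(D,k)$ into an
equivalent instance $(D',k')$ whose size is bounded in terms of $k$.
Sheng and Xiao~\cite{SX} settled a long-standing question by giving a
deterministic kernel for PDFVS in which the number of vertices, the number
of arcs, and $k'$ are all $O(k^{66}\log^2k)$. Lokshtanov, Saurabh, and
Xue~\cite[Section~6]{LSX} then asked for a polynomial kernel with
$k'\leq k$. We obtain both results from one elementary argument.

\begin{theorem}\label{thm:main}
There is a deterministic kernel for \PDFVS{} whose output $(D',k')$ has
$O(k^{30})$ vertices and arcs and satisfies $k'\leq k$.
\end{theorem}

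The only outside results used in the proof are Euler's formula, the Jordan
curve theorem, and an algorithm that finds a planar embedding.

\subsection{Related Work}

\paragraph{Algorithms and lower bounds.}
On general digraphs the problem is fixed-parameter tractable~\cite{CLLOR}.
Koana and Kumabe~\cite{KK} and, independently, Kundu et al.~\cite{KLPRSZ}
showed that it has no polynomial kernel unless
$\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$. On planar digraphs it can
be solved in single-exponential time~\cite{LSX}.

\paragraph{The kernel of Sheng and Xiao.}
To our knowledge, \cite{SX} contains the only earlier proof that PDFVS has a
polynomial kernel. We keep its opening. The reduction rules and the angle
count in Section~\ref{sec:primal} are condensed from~\cite{SX}, and the
angle count also appears in~\cite{LSX}. The dual formulation in
Section~\ref{sec:dualform}, its terminal set, and the idea of measuring
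distances from the terminals are also due to Sheng and Xiao. We prove
everything that we take from them.

The two proofs then diverge. Sheng and Xiao merge dual vertices that have
the same distance vector. To count the vectors they use a VC-dimension
theorem of Le and Wulff-Nilsen~\cite{LW}. To justify the merging they apply
the Lucchesi--Younger theorem~\cite{LY}, uncross the resulting cuts into a
tree, and relocate vertices within that tree. Merging can destroy planarity,
so they return to PDFVS through Boolean circuits, $3$-SAT, planar
$3$-SAT~\cite{Lic}, and a gadget construction. We replace all of these steps
by Lemmas~\ref{lem:split}, \ref{lem:candidates}, and~\ref{lem:wires}.

\paragraph{Splitting off and sparsification.}
Lemma~\ref{lem:split} is the simplest case of Mader's directed splitting-off
theorem~\cite{Mader}. We include a direct proof, which chains components
together in the spirit of Eswaran and Tarjan~\cite{ET}. Goemans and
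Bertsimas~\cite{GB} used splitting off and the triangle inequality to remove
Steiner vertices in undirected network design. The plan of first finding a
small superset of some solution is familiar from Kratsch and
Wahlstr\"om~\cite{KW}. Exchanging the pieces of two curves that cross twice
is a standard step in the study of crossing numbers, and a similar count
over pairs of paths bounds the size of distance- and reachability-preserving
minors~\cite{KZ,GHP}. What is new here is the use of these tools in
Lemmas~\ref{lem:candidates} and~\ref{lem:wires}.

\subsection{Technical Overview}

\paragraph{1. Bounding the directed faces.}
Three reduction rules leave $O(k^3)$ faces whose boundaries are directed.
By Euler's formula, all but $O(k^3)$ vertices are then \emph{ordinary},
meaning that their incoming arcs are consecutive in the embedding.

\paragraph{2. Finding candidates in the dual.}
A feedback vertex set corresponds to a way of making the dual strongly
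connected by adding arcs, and an ordinary vertex supplies just one arc.
There are $O(k^3)$ \emph{terminals} in the dual such that every dual vertex
can be reached from a terminal, and can reach one, at no cost. We can
therefore balance the degrees of any nonterminal for free and split it off.
Once all nonterminals are gone, the ordinary part of the solution has become
a collection of terminal-to-terminal connections, and each may be replaced
by a fixed shortest path. These paths give a set $Z$ of $O(k^7)$ vertices
that contains a solution whenever one exists.

\paragraph{3. Redrawing the graph.}
Now only the connections among the vertices of $Z$ matter. We draw each
connection $2k+1$ times along a path of $D$ and turn the crossings into
vertices. There are too many copies for deleting crossings to be useful.
After uncrossing, any two of the $O(k^{15})$ curves cross at most once.

\medskip
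Section~\ref{sec:prelim} sets up notation, and
Sections~\ref{sec:primal}--\ref{sec:return} carry out the three stages.

\section{Preliminaries}\label{sec:prelim}

\subsection{Digraphs}
Digraphs are finite and may have loops and parallel arcs. Walks, paths, and
cycles are directed. Loops and pairs of opposite arcs count as cycles. We
write $u\reach v$ for a path from $u$ to $v$, possibly of length zero.
A \emph{solution} of $(D,k)$ is a feedback vertex set of size at most $k$.
A reduction rule is \emph{safe} if it preserves the answer. To \emph{return}
YES or NO means to output a fixed instance with parameter $0$ and that answer.

\subsection{Faces and the Dual}
We embed $D$ in the sphere in polynomial time~\cite{HT} and maintain the
embedding under deletions and contractions. We do not assume that $D$ is
connected, so a face may have several boundary walks. The notions below are
used only when $D$ is nonempty and loopless and every vertex has both an
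incoming and an outgoing arc.

The \emph{dual} $H$ has the faces of $D$ as its vertices. For each arc $e$ of
$D$, it has an arc $e^*$ from the face on the right of $e$ to the face on
the left. The underlying graph of $H$ is connected. A counterclockwise turn
around a vertex crosses each outgoing arc from right to left, and each
incoming arc from left to right.

Two consecutive arcs at a vertex $v$ form an \emph{angle}, which lies in one
face. The angle is \emph{mixed} if one of its arcs enters $v$ and the other
leaves $v$. The number $\sigma(v)$ of mixed angles at $v$ is even and
positive. As in~\cite{SX}, the vertex $v$ is \emph{ordinary} if
$\sigma(v)=2$ and \emph{special} otherwise. A face is \emph{directed} if all
its angles are mixed. We use three basic facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:cycle} A cycle $C$ of $D$ divides the faces into two nonempty
classes, those on its right and those on its left. The arcs of $H$ between
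the classes are the duals of the arcs of $C$, and all go from right to left.
\item\label{p:face} The boundary of a directed face contains a cycle, and
every other face has at least two unmixed angles. Indeed, a tour of a face
boundary switches between following and opposing the arcs exactly at the
unmixed angles.
\item\label{p:source} Every source or sink of $H$ is a directed face, since
an unmixed angle lies to the left of one of its arcs and to the right of the
other.
\end{enumerate}

\section{Bounding the Directed Faces}\label{sec:primal}
In the first stage we repeatedly apply the first applicable rule among the
following three. Each application stops the algorithm or removes a vertex or
an arc, so this takes polynomial time. The rules preserve planarity and
never increase $k$.

\subsection{Elementary Reductions}
The first two rules are classical; see Levy and Low~\cite{LL}.

\begin{ruleenv}\label{rule:clean}
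\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $k<0$, return NO. If $k\geq|V(D)|$, return YES.
\item If a vertex has a loop, delete the vertex and decrease $k$ by one.
\item Delete an isolated vertex, an arc that lies on no cycle, or one of two
arcs with the same tail and the same head.
\end{enumerate}
\end{ruleenv}

\begin{ruleenv}\label{rule:contract}
If $u\to v$ is the only arc entering $v$, or the only arc leaving $u$,
contract it.
\end{ruleenv}

\begin{lemma}\label{lem:elementary}
Reduction Rules~\ref{rule:clean} and~\ref{rule:contract} are safe.
\end{lemma}
\begin{proof}
This is immediate for the first rule. For the second, assume by symmetry
that $u\to v$ is the only arc entering $v$, and call the contracted vertex
$u$. Every cycle through $v$ uses this arc, so some minimum feedback vertex
set avoids $v$. Contraction gives a bijection between the old and the new
cycles that changes their vertex sets only by dropping $v$. Hence the two
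digraphs have the same feedback vertex sets avoiding $v$.
\end{proof}

When neither rule applies, $D$ is nonempty and loopless, every arc lies on a
cycle, and any two vertices are joined by at most two arcs. Moreover, each
vertex has at least two distinct in-neighbors and at least two distinct
out-neighbors.

\subsection{Directed Faces and Special Vertices}
Let $F$ be the number of directed faces and $S$ the set of special vertices.

\begin{ruleenv}\label{rule:faces}
If a vertex $v$ lies on more than $k(k+2)$ directed faces, delete $v$ and
decrease $k$ by one. If there is no such vertex and $F>k^2(k+2)$, return NO.
\end{ruleenv}

\begin{lemma}\label{lem:faces}
Reduction Rule~\ref{rule:faces} is safe.
\end{lemma}
\begin{proof}
By \ref{p:face}, a solution has a vertex on every directed face. This
justifies the second part of the rule. For the first part, suppose that a
solution $X$ avoids $v$. Then some $y\in X$ shares at least $k+3$ faces with
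$v$. Draw a curve from $v$ to $y$ inside each of $k+3$ such faces. The curves
cut the sphere into $k+3$ open regions.

Every region meets the drawing of $D$, for otherwise its two bounding curves
would lie in the same face. At most two arcs join $v$ and $y$, so at least
$k+1$ regions contain a vertex. One of these contains no vertex of $X$. Let
$U$ be the set of its vertices. Then $D[U]$ is acyclic, and every neighbor
of $U$ outside $U$ is $v$ or $y$.

Take a maximal path in $D[U]$. Its first vertex has no in-neighbor in $U$,
but has two in-neighbors in $D$, so one of them is $v$. Likewise, $v$ is an
out-neighbor of its last vertex. Together with $v$, the path forms a cycle
that avoids $X$, a contradiction. Thus every solution contains $v$.
\end{proof}

From now on no rule applies to $(D,k)$. In particular, $F\leq k^2(k+2)$.

\begin{lemma}\label{lem:special}
We have $\sum_{v\in S}\sigma(v)\leq4F$, and hence $|S|\leq F$.
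\end{lemma}
\begin{proof}
Let $D$ have $n$ vertices, $m$ arcs, and $p$ faces. Euler's formula gives
$m-p\leq n$. By \ref{p:face}, at least $2(p-F)$ of the $2m$ angles are
unmixed, so
\[
\sum_{v\in V(D)}\sigma(v)\leq 2m-2(p-F)\leq 2n+2F.
\]
Therefore $\sum_{v\in S}(\sigma(v)-2)\leq2F$. For $v\in S$ we have
$4\leq\sigma(v)\leq2(\sigma(v)-2)$, and both bounds follow.
\end{proof}

\section{Finding Candidates in the Dual}\label{sec:dual}
The second stage computes a small set of vertices within which we may look
for a solution. We first express feedback vertex sets in terms of the dual
$H$, and then reroute a solution along shortest paths.

\subsection{Return Arcs and Terminals}\label{sec:dualform}
The mixed angles at a vertex $v$ divide its arcs into \emph{blocks}, the
maximal runs of incoming or of outgoing arcs. The duals of the arcs in a
block form a walk in $H$ between the faces of the two mixed angles that
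bound the block. This walk runs counterclockwise around $v$ for an outgoing
block and clockwise for an incoming block. If it leads from $s$ to $t$, call
$t\to s$ a \emph{return arc} of $v$. Let $R_v$ be the set of return arcs of
$v$. The two walks of an ordinary vertex start at the same angle and end at
the same angle, so
\[
|R_v|=1\qquad\text{for every ordinary vertex }v.
\]

For $X\subseteq V(D)$, let $H_X$ be obtained from $H$ by adding the arcs of
$R_x$ for every $x\in X$. The return arcs close the walks of the blocks, and
consecutive blocks share a face. Hence, for each $x\in X$, all faces incident
with $x$ are mutually reachable in $H_X$.

\begin{lemma}\label{lem:dual}
A set $X\subseteq V(D)$ is a feedback vertex set of $D$ if and only if $H_X$
is strongly connected.
\end{lemma}
\begin{proof}
Suppose that a cycle $C$ avoids $X$. For each $x\in X$, the faces incident
with $x$ lie on one side of $C$, so no arc of $R_x$ joins the two sides. By
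\ref{p:cycle}, no arc of $H_X$ leads from the left of $C$ to its right, and
$H_X$ is not strongly connected.

Conversely, suppose that no arc of $H_X$ enters some nonempty proper set $U$
of faces. Let $B$ be the set of arcs of $D$ with a face of $U$ on exactly one
side. This set is nonempty because the underlying graph of $H$ is connected,
and each of its arcs has $U$ on its right. A turn around a vertex alternately
leaves and enters $U$, so it alternately crosses outgoing and incoming arcs
of $B$. Thus $B$ contains a cycle. The faces incident with a vertex $x\in X$
are mutually reachable in $H_X$, so they lie all inside or all outside $U$.
Hence no arc of $B$ is incident with $x$, and the cycle avoids $X$.
\end{proof}

A face is a \emph{terminal} if it is directed or contains a mixed angle of a
special vertex. Let $W$ be the set of terminals. By Lemma~\ref{lem:special},
$|W|\leq5F$. The terminals have two properties.
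\begin{enumerate}[label=(T\arabic*)]
\item\label{t:special} Both ends of every return arc of a special vertex lie
in $W$.
\item\label{t:free} For every face $f$, there are $s,t\in W$ with
$s\reach f\reach t$ in $H$.
\end{enumerate}
The first holds by definition. For the second, recall that every arc of $D$
lies on a cycle, so $H$ is acyclic by \ref{p:cycle}. Thus $f$ is reachable
from a source and reaches a sink, and these are terminals by \ref{p:source}.

\subsection{Splitting Off a Vertex}
The next lemma removes a vertex from a digraph without losing strong
connectivity. It is needed only in the analysis.

\begin{lemma}[Mader]\label{lem:split}
Let $G$ be a strongly connected digraph with at least two vertices. Let $f$
be a vertex without loops whose indegree and outdegree both equal $r$. Then
the arcs at $f$ can be listed as $a_i\to f$ and $f\to b_i$, for
$1\leq i\leq r$, so that
\[
G'=(G-f)+\{a_1\to b_1,\ \ldots,\ a_r\to b_r\}
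\]
is strongly connected.
\end{lemma}
\begin{proof}
Choose the listing so that $G'$ has as few strong components as possible,
and suppose that it has at least two. Let $K$ and $L$ be the first and last
components in a topological order. No arc of $G'$ enters $K$ or leaves $L$.
Some arc of $G$ enters $K$, and its tail can only be $f$. So $b_i\in K$ for
some $i$, and then $a_i\in K$ as well. Symmetrically, $a_j,b_j\in L$ for
some $j$.

Exchange $b_i$ and $b_j$ in the listing. This replaces $a_i\to b_i$ and
$a_j\to b_j$ by $a_i\to b_j$ and $a_j\to b_i$. A path $b_i\reach a_i$ in $K$
and a path $b_j\reach a_j$ in $L$ use neither of the removed arcs, so the new
digraph contains the closed walk
\[
b_i\reach a_i\to b_j\reach a_j\to b_i.
\]
This walk passes through the ends of both removed arcs, so no reachability
is lost. It also merges $K$ and $L$, contrary to the choice of the listing.
\end{proof}

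\subsection{The Candidate Set}
By Lemma~\ref{lem:dual}, the digraph $H_{V(D)}$ is strongly connected. Give
length $0$ to the arcs of $H$ and length $1$ to the return arcs, and let
$d(f,g)$ be the distance from $f$ to $g$ in $H_{V(D)}$.

For each ordered pair $a,b\in W$ with $d(a,b)\leq k$, fix a shortest path
from $a$ to $b$. For every return arc on this path, pick a vertex of $D$ that
has this return arc. The picked vertices form a set $Z_{ab}$ such that
\begin{equation}\label{eq:Zab}
|Z_{ab}|\leq d(a,b)\qquad\text{and}\qquad a\reach b\ \text{ in }H_{Z_{ab}}.
\end{equation}
Let $Z$ be the union of $S$ and all the sets $Z_{ab}$. It can be computed in
polynomial time, and
\begin{equation}\label{eq:Z}
|Z|\leq |S|+k|W|^2\leq F+25kF^2=O(k^7).
\end{equation}

\begin{lemma}\label{lem:candidates}
If $(D,k)$ has a solution, then it has a solution contained in $Z$.
\end{lemma}
\begin{proof}
Let $X$ be a solution and put $Y=X\cap S$. We modify a digraph $G$, which is
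initially $H_X$ and is therefore strongly connected. Call the arcs added for
the vertices of $Y$ \emph{fixed}. The \emph{cost} of $G$ is the sum of
$d(f,g)$ over all its nonfixed arcs $f\to g$. Arcs of $H$ contribute nothing,
and each vertex of $X\setminus Y$ supplies a single arc. So the initial cost
is at most $|X\setminus Y|$.

\proofstep{Removing the nonterminals.}
Let $f\notin W$ be a vertex of $G$, and discard any loops at $f$. By
\ref{t:free}, there are $s,t\in W$ with $d(s,f)=d(f,t)=0$. Add copies of
$s\to f$ or of $f\to t$ until the indegree and outdegree of $f$ agree. This
costs nothing. Now remove $f$ by Lemma~\ref{lem:split}. The digraph stays
strongly connected, and no fixed arc is affected, by \ref{t:special}. The
cost does not increase, because
\[
d(a_i,b_i)\leq d(a_i,f)+d(f,b_i).
\]
Repeat this until $V(G)=W$.

\proofstep{Recovering a solution.}
Let $A$ be the multiset of nonfixed arcs of the final digraph $G$. Its cost
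is at most $|X\setminus Y|\leq k$, so $Z_{ab}$ is defined for every arc
$a\to b$ of $A$. Put
\[
X'=Y\cup\bigcup_{(a\to b)\in A}Z_{ab}\ \subseteq\ Z.
\]
By \eqref{eq:Zab}, $|X'|\leq|Y|+|X\setminus Y|\leq k$. The digraph $H_{X'}$
contains every fixed arc, and it contains a path $a\reach b$ for every arc
$a\to b$ of $A$. Since $G$ is strongly connected, all terminals are mutually
reachable in $H_{X'}$. By \ref{t:free}, $H_{X'}$ is strongly connected, so
$X'$ is a solution by Lemma~\ref{lem:dual}.
\end{proof}

\section{Redrawing the Graph}\label{sec:return}
It remains to shrink the part of $D$ outside $Z$. We do so directly in the
embedding, with no change in the budget.

\subsection{Wires and Their Crossings}

\begin{lemma}\label{lem:wires}
Let $D$ be a loopless plane digraph, let $0\leq k\leq|V(D)|$, and let $Z$ be
a feedback vertex set of $D$ such that every vertex outside $Z$ is ordinary.
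Put $N=(2k+1)|Z|^2$. In polynomial time one can construct a plane digraph
$D'$ with $Z\subseteq V(D')$, at most $|Z|+N^2$ vertices, and at most $N^2$
arcs, such that:
\begin{enumerate}[label=(\roman*)]
\item Every feedback vertex set $X\subseteq Z$ of $D$ is a feedback vertex
set of $D'$.
\item If $X'$ is a solution of $(D',k)$, then $X'\cap Z$ is a solution of
$(D,k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{link} is a walk of positive length in $D$ whose ends lie in $Z$ and
whose inner vertices do not. Since $D-Z$ is acyclic, a link repeats no inner
vertex. An ordered pair $(z,z')$, possibly with $z=z'$, is \emph{linked} if
there is a link from $z$ to $z'$. Fix one link for each linked pair.

\proofstep{Construction.}
Thicken each vertex of $D$ to a small disk and each arc to a thin strip.
Along each fixed link draw $2k+1$ directed curves, called \emph{wires}, as
follows.
\begin{itemize}
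\item In a strip, the wires run side by side in the direction of the arc.
\item In the disk of $z\in Z$, they run radially to or from the center $z$.
\item The disk of $v\notin Z$ can be viewed as a rectangle with all incoming
strips at the bottom and all outgoing strips at the top, because $v$ is
ordinary. The wires run upward through it. They pass from their bottom order
to their top order by crossing two neighbors at a time, as in bubble sort.
\end{itemize}
There are at most $N$ wires and at most $|V(D)|N^2$ crossings. Let $D'$ be the
plane digraph whose vertices are $Z$ and the crossings, and whose arcs are
the pieces of wire between consecutive vertices.

This digraph satisfies (i). Indeed, a cycle of $D'$ cannot stay inside one
rectangle, where it always moves upward. The strips that it traverses
therefore form a nonempty closed walk in $D$. This walk visits the same
vertices of $Z$ as the cycle, so the cycle meets every feedback vertex set
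$X\subseteq Z$ of $D$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,font=\small]
\draw[->,blue!70!black] plot[smooth] coordinates
  {(0,.6) (1,0) (2,-.5) (3,0) (4,.6)};
\draw[->,red!70!black,dashed] plot[smooth] coordinates
  {(0,-.6) (1,0) (2,.5) (3,0) (4,-.6)};
\fill (1,0) circle (2pt) node[above=3pt] {$u$};
\fill (3,0) circle (2pt) node[above=3pt] {$v$};
\node[left] at (0,.6) {$P$};
\node[left] at (0,-.6) {$Q$};
\node at (5.1,0) {$\Longrightarrow$};
\begin{scope}[xshift=6.5cm]
\draw[->,blue!70!black] plot[smooth] coordinates
  {(0,.6) (1,.12) (2,.5) (3,.12) (4,.6)};
\draw[->,red!70!black,dashed] plot[smooth] coordinates
  {(0,-.6) (1,-.12) (2,-.5) (3,-.12) (4,-.6)};
\node[left] at (0,.6) {$P$};
\node[left] at (0,-.6) {$Q$};
\end{scope}
\end{tikzpicture}
\caption{Removing two crossings. Each wire keeps its ends.}
\label{fig:uncross}
\end{figure}

\proofstep{Uncrossing.}
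By (i) with $X=Z$, the digraph $D'-Z$ is acyclic. Suppose that two wires $P$
and $Q$ cross at distinct vertices $u$ and $v$. By acyclicity they visit $u$
and $v$ in the same order. Exchange their portions between $u$ and $v$, as in
Figure~\ref{fig:uncross}. Both wires keep their ends, and by acyclicity
neither visits an inner vertex twice. They now touch at $u$ and $v$ without
crossing. Pull them apart there, so that $u$ and $v$ cease to be vertices.

The drawing remains plane, and every remaining vertex outside $Z$ is still a
crossing of two distinct wires. Each cycle of the new digraph gives a closed
walk of the old one through the same vertices of $Z$, so (i) still holds.
Repeat this step as long as possible. It removes two crossings each time, so
the process takes polynomial time.

\proofstep{Size.}
In the final digraph $D'$, any two wires cross at most once, so there are at
most $\binom N2$ crossings. A wire with $c$ crossings consists of $c+1$ arcs.
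Hence there are at most $N+2\binom N2=N^2$ arcs.

\proofstep{Recovering a solution.}
Let $X'$ be a solution of $(D',k)$. Each vertex outside $Z$ lies on two
wires, so $X'\setminus Z$ meets at most $2k$ wires. Every linked pair thus
has a wire with no inner vertex in $X'$. Suppose that a cycle of $D$ avoids
$X'\cap Z$. It meets $Z$, so it is a concatenation of links with ends in
$Z\setminus X'$. Replacing each link by such a wire gives a nonempty closed
walk in $D'-X'$, which is impossible. This proves (ii).
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Reduction Rules~\ref{rule:clean}--\ref{rule:faces} exhaustively. By
Lemmas~\ref{lem:elementary} and~\ref{lem:faces}, this either returns the
correct answer or gives an equivalent instance whose budget is no larger.
Call this instance $(D,k)$, and compute the set $Z$ of
Section~\ref{sec:dual}. If $D-Z$ has a cycle, return NO, which is correct by
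Lemma~\ref{lem:candidates}. Otherwise Lemma~\ref{lem:wires} applies, since
$Z$ contains all special vertices. Output $(D',k)$.

If $(D,k)$ has a solution, then it has one inside $Z$ by
Lemma~\ref{lem:candidates}, and this is a solution of $(D',k)$ by
Lemma~\ref{lem:wires}(i). The converse is Lemma~\ref{lem:wires}(ii). By
\eqref{eq:Z}, $N=(2k+1)|Z|^2=O(k^{15})$, so $D'$ has $O(k^{30})$ vertices and
arcs. The whole algorithm is deterministic and runs in polynomial time.
\end{proof}

\section{Conclusion}
Once the directed faces are bounded, two exchange arguments give a polynomial
kernel for PDFVS. One exchanges the heads of two arcs to merge strong
components, and the other exchanges pieces of two wires to remove crossings.

\paragraph{The form of the output.}
Every solution of the output restricts to a solution of the reduced instance.
If loops, parallel arcs, and opposite arcs are unwanted, subdivide each arc
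of $D'$ twice. This changes the size by a constant factor and, by
Lemma~\ref{lem:elementary}, preserves the answer.

\paragraph{Smaller kernels.}
We have not optimized the exponent. The candidate set has size $O(kF^2)$ and
the kernel has size $O(k^2|Z|^4)$, so a better bound on either $F$ or $|Z|$
would improve the theorem directly. We leave open whether PDFVS has a kernel
of linear size.

\end{document}
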